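\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\bwr}{\underline{\mathsf{WR}}}
\newcommand{\bKc}{\underline{\mathsf{Kc}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\title{A short proof of the converse of Kumar's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dutta, Gesmundo, Ikenmeyer, Jindal and Lysikov proved that a form of small border Kumar complexity has small border Waring rank, unless it is a product of linear forms. We prove this converse of Kumar's theorem in a few lines, by taking one logarithm. We also give short proofs of their two results on the orbit closure of the product-plus-power polynomial.

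1. The same logarithm deborders the orbit closure, and lowers their bound from $O(d^5)$ to $d(d+1)$.

2. Their multiplicity obstructions follow from a count of monomials and the traces of the powers of one matrix, without the tableau lifting theorem of Ikenmeyer and Kandasamy.
\end{abstract}

\noindent{\footnotesize\emph{2020 Math.\ Subj.\ Class.}: 68Q17, 14N07, 05E10}

\section{Introduction}

Border Waring rank measures how well a polynomial can be approximated by short sums of powers. For a complex form $f$ of degree $d\geq1$, the \emph{border Waring rank} $\bwr(f)$ is the least $r$ such that $f$ is a limit of sums of $r$ $d$-th powers of linear forms. Kumar \cite{Kum20} discovered that every form can also be approximated by a single product plus a constant. The \emph{border Kumar complexity} $\bKc(f)$ of \cite{DGIJL} is the least $m$ such that
\[
f=\lim_{\eps\to0}\ \alpha\Big(\prod_{i=1}^m(1+\ell_i)-1\Big),
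\]
where the scalar $\alpha$ and the coefficients of the linear forms $\ell_i$ are Laurent polynomials in $\eps$. Kumar's construction gives $\bKc(f)\leq d\cdot\bwr(f)$. The main theorem of \cite{DGIJL} goes in the other direction.

\begin{theorem}[Converse of Kumar's theorem, {\cite[Thm.~1.1]{DGIJL}}]\label{thm:main}
If a form $f$ is not a product of linear forms, then $\bwr(f)\leq\bKc(f)$.
\end{theorem}

The original proof separates three behaviours of $\alpha$. In two of them it first shows that the $\ell_i$ converge. In the hardest one it then tracks orders of vanishing in $\eps$ through an induction on Newton's identities. Our proof, in Section~\ref{sec:kumar}, expands the logarithm of the product in terms of the approximating polynomial, which is already known to converge. It uses no induction, no symmetric function identities and no information about the individual $\ell_i$.

The remaining sections treat the other two principal results of \cite{DGIJL}. The proof of Theorem~\ref{thm:main} does not depend on them.

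\subsection{Debordering product-plus-power}

Homogenizing Kumar's model leads to the \emph{product-plus-power} polynomial $P_d=x_1\cdots x_d+x_0^d$. Write $f\leq P_d$ if $f$ arises from $P_d$ by substituting linear forms for the variables. Write $f\trianglelefteq P_d$ if $f$ is the limit of such substitutions, depending rationally on $\eps$.

\begin{theorem}[Debordering product-plus-power]\label{thm:deborder}
If $f\trianglelefteq P_d$, then $f\leq P_d$ or $\bwr(f)\leq d(d+1)$.
\end{theorem}

This is \cite[Thm.~1.3]{DGIJL} with $O(d^5)$ replaced by $d(d+1)$. We prove it in Section~\ref{sec:deborder} for all restricted binomials, where the bound $O(d^{3k+2})$ of \cite[Thm.~3.3]{DGIJL} becomes $O(d^{k+1})$.

\subsection{Multiplicity obstructions}

Geometric complexity theory \cite{MS08} separates orbit closures by comparing the multiplicities of irreducible representations in their coordinate rings. Let $F_d=x_0^d+\cdots+x_d^d$, and let $a\times b$ denote the partition with $a$ parts equal to $b$.

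\begin{theorem}[Obstructions, {\cite[Thm.~1.4]{DGIJL}}]\label{thm:obstructions}
For $d\geq3$ and $\la=(5d-1,1)+((d+1)\times 10d)$,
\[
\mult_\la\C\big[\overline{\GL_{d+1}P_d}\big]\ \leq\ 4\ <\ 5\ =\ \mult_\la\C\big[\overline{\GL_{d+1}F_d}\big].
\]
\end{theorem}

The proof in \cite{DGIJL} uses plethysm and Littlewood--Richardson coefficients together with the main technical theorem of Ikenmeyer and Kandasamy \cite[Thm.~4.2]{IK20}, which rests on a long tableau construction. Section~\ref{sec:gct} replaces the coefficients by a count of monomials, and that theorem by Lemma~\ref{lem:powers}. Even and odd $d$ are treated together.

\subsection{Related work and context}

Kumar's theorem builds on Shpilka's work on projections of elementary symmetric polynomials \cite{Shp02}. The only earlier proof of its converse that we know is the one in \cite{DGIJL}, and we keep its treatment of the easy case $\alpha\to0$.

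The logarithm is a familiar tool. The series $\log\prod_i(1+\ell_i)$ is the classical generating function behind Newton's identities \cite[Sec.~I.2]{Mac95}. Dutta, Dwivedi and Saxena \cite{DDS21} deborder depth-three circuits of bounded top fan-in by shifting the variables, dividing by one product and taking logarithmic derivatives. This is the method closest to ours, and the shift and division in Section~\ref{sec:deborder} come from it; see also the survey \cite{DL25}. Our observation is that the undifferentiated series $q\log(1+g/q)$ converges whenever $g$ and $1/q$ do, and that its degree $d$ part is already the required decomposition.

In Section~\ref{sec:gct}, the partition $\la$ and the plan of bounding multiplicities by symmetries come from \cite{DGIJL,IK20}. The pattern of complementary subsets in Lemma~\ref{lem:powers} is the one used by B\"urgisser and Ikenmeyer \cite[Sec.~3]{BI17} to construct the fundamental invariant of an odd power sum. We leave one of its arguments free.

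\section{Kumar complexity via the logarithm}\label{sec:kumar}

In this section we prove Theorem~\ref{thm:main}. All limits are taken coefficientwise as $\eps\to0$. Identities are read for a fixed small $\eps\neq0$, in the ring of formal power series in the variables. For a series $h$ without constant term, $\log(1+h)=h-h^2/2+h^3/3-\cdots$, and $\log$ turns products into sums.

We first recall that being a product is a closed condition.

\begin{lemma}\label{lem:closed}
A limit of products of $m$ polynomials of degree at most one is again such a product.
\end{lemma}

\begin{proof}
We may assume that the limit is nonzero. Write the products as $c\,L_1\cdots L_m$, with $c$ a scalar and each $L_i$ of norm one. Along a subsequence all the $L_i$ converge. The product of their limits is nonzero, so $c$ converges too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\neq0$ have degree $d$, and suppose that $g=\alpha\big(\prod_{i=1}^m(1+\ell_i)-1\big)$ tends to $f$.

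If $\alpha\to0$, then $f=\lim\alpha\prod_i(1+\ell_i)$. By Lemma~\ref{lem:closed}, $f$ is a product of polynomials of degree at most one. Factors of a form are homogeneous, so $f$ is a product of linear forms.

Otherwise $1/\alpha$ has a finite limit $c$. Take the logarithm of $\prod_i(1+\ell_i)=1+g/\alpha$ and multiply by $\alpha$:
\begin{equation}\label{eq:log}
\alpha\sum_{i=1}^m\log(1+\ell_i)\;=\;g-\frac{g^2}{2\alpha}+\frac{g^3}{3\alpha^2}-\cdots.
\end{equation}
Since $g$ has no constant term, each coefficient on the right involves only finitely many summands. Hence the right side tends to $f-cf^2/2+c^2f^3/3-\cdots$, whose degree $d$ part is $f$. The degree $d$ part of \eqref{eq:log} therefore gives
\[
f=\lim_{\eps\to0}\ \frac{(-1)^{d-1}\alpha}{d}\sum_{i=1}^m\ell_i^d .
\]
Absorbing the scalar into the $\ell_i$, we get $\bwr(f)\leq m$.
\end{proof}

Adding the known upper bounds gives the two-sided statement \cite[Thm.~2.7]{DGIJL}.

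\begin{corollary}
Let $f\neq0$ be a form of degree $d$. If $f$ is a product of linear forms, then $\bKc(f)=d$. Otherwise $\max\{d,\bwr(f)\}\leq\bKc(f)\leq d\cdot\bwr(f)$.
\end{corollary}

\begin{proof}
Clearly $\bKc(f)\geq d$, and $\ell_1\cdots\ell_d=\lim\eps^d\big(\prod_i(1+\ell_i/\eps)-1\big)$. For the upper bound of \cite{Kum20,DGIJL}, write $f=\lim\sum_{i=1}^r\ell_i^d$ with $r=\bwr(f)$ and Laurent polynomial coefficients, as one always can \cite[Sec.~20.6]{BCS97}. For large $N$ we have $f=\lim\eps^{-Nd}\big(\prod_i(1+\eps^{Nd}\ell_i^d)-1\big)$, and each $1+(\eps^N\ell_i)^d$ splits into $d$ factors of the required shape.
\end{proof}

\section{Restricted binomials: debordering}\label{sec:deborder}

We now repeat the argument with a polynomial in place of the scalar $\alpha$. Let $k\geq1$. Following \cite{DGIJL}, let $RB_k$ be the set of forms $\prod_{i=1}^d\ell_i-\prod_{i=1}^d\ell_i'$ in which the linear forms $\ell_i'$ span a space of dimension at most $k$. Let $\overline{RB}_k$ be the set of limits of such expressions, depending rationally on $\eps$. Since $RB_1$ consists of the forms $f\leq P_d$, Theorem~\ref{thm:deborder} is the case $k=1$ of the next result.

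\begin{theorem}[Debordering restricted binomials]
If $f\in\overline{RB}_k$ has degree $d$, then $f\in RB_k$ or $\bwr(f)\leq d\binom{d+k}{k}$.
\end{theorem}

\begin{proof}
Let $G=\prod_i\ell_i-Q$ tend to $f$, where $Q=\prod_i\ell_i'$. If $Q$ converges, so does $\prod_i\ell_i$. Then $f\in RB_k$ by the proof of Lemma~\ref{lem:closed}, because the bound on the span passes to the limits of the normalized factors.

Otherwise $\eps^NQ\to Q_0\neq0$ for some $N\geq1$. Fix a point $p$ with $Q_0(p)\neq0$, and put
\[
g(x)=G(p+x)-G(p),\qquad q(x)=Q(p+x)+G(p).
\]
Then $g(0)=0$ and $g\to f(p+x)-f(p)$. Also $\eps^Nq\to Q_0(p+x)$, which has a nonzero constant term. So $q$ is invertible as a power series for small $\eps$, and $1/q\to0$. We have
\[
q+g=\prod_i\ell_i(p+x)=q(0)\prod_i(1+a_i),\qquad a_i=\ell_i(x)/\ell_i(p),
\]
where $\ell_i(p)\neq0$ because $\prod_i\ell_i(p)=q(0)$. Divide by $q$, take the logarithm and multiply by $q$:
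\[
\sum_{i=1}^d q\log(1+a_i)\;-\;q\log\frac{q}{q(0)}\;=\;g-\frac{g^2}{2q}+\frac{g^3}{3q^2}-\cdots.
\]
The right side tends to $f(p+x)-f(p)$, whose degree $d$ part is $f$.

For each $\eps$, the polynomial $q$ depends only on $k$ linear forms $y_1,\dots,y_k$. Merge the last term on the left into the first summand. The degree $d$ part of the left side is then a sum of $d$ forms, the $i$-th of which is a form in $y_1,\dots,y_k,a_i$. The space of degree $d$ forms in $k+1$ variables has dimension $\binom{d+k}{k}$ and is spanned by $d$-th powers. So each of these $d$ forms is a sum of at most $\binom{d+k}{k}$ powers of linear forms.
\end{proof}

\section{Multiplicity obstructions for product-plus-power}\label{sec:gct}

In this section we prove Theorem~\ref{thm:obstructions}. We describe the possible highest weight vectors, count those allowed by the symmetries of $P_d$ and $F_d$, and show that for $F_d$ they all occur. Put $n=d+1$, and index rows and columns by $0,\dots,d$.

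\subsection{Highest weight vectors}

For an invertible upper triangular matrix $b$, let $\chi_\la(b)=\det(b)^{10d}\,b_{00}^{5d-1}b_{11}$. For a form $\varphi$, the number $\mult_\la\C[\overline{\GL_n\varphi}]$ is the dimension of the space of regular functions $\Phi$ on $\overline{\GL_n\varphi}$ with $\Phi(f\circ b)=\chi_\la(b)\Phi(f)$ for all $f$ and $b$. Such a $\Phi$ is determined by the polynomial $\psi(M)=\Phi(\varphi\circ M)$ on $n\times n$ matrices. This polynomial satisfies
\[
\psi(Mb)=\chi_\la(b)\,\psi(M),\qquad\text{and}\qquad \psi(sM)=\psi(M)\ \text{ whenever }\varphi\circ s=\varphi .
\]

We use Cauchy's formula in the following form \cite[Thm.~5.6.7]{GW09}: the polynomials satisfying the first condition form an irreducible representation of $\GL_n$, acting by left multiplication on $M$. Let $a$ and $c$ be the first two columns of $M$. Consider the products of $\det(M)^{10d}$ with a polynomial that is linear in $c$, is homogeneous of degree $5d-1$ in $a$, and vanishes for $c=a$. They form a nonzero subrepresentation, hence the whole space. In other words, the first condition says that
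\begin{equation}\label{eq:hwv}
\psi=\det(M)^{10d}\sum_{i=0}^d\frac{c_i}{a_i}H_i(a),\qquad a_i\mid H_i,\qquad\sum_{i=0}^dH_i=0,
\end{equation}
where the $H_i$ are forms of degree $5d$.

We will only use diagonal symmetries and permutations, all of which satisfy $\det(s)^{10d}=1$. Such a diagonal matrix fixes $\psi$ if and only if it fixes every $H_i$. A permutation $\sigma$ fixes $\psi$ if and only if $H_{\sigma(i)}(a)=H_i(a_{\sigma(0)},\dots,a_{\sigma(d)})$ for all $i$.

\subsection{Counting with symmetries}

\begin{proposition}\label{pro:four}
We have $\mult_\la\C[\overline{\GL_nP_d}]\leq4$.
\end{proposition}

\begin{proof}
The form $P_d$ is fixed by $\diag(t_0,\dots,t_d)$ whenever $t_0^d=t_1\cdots t_d=1$. So each $H_i$ is a quintic in $u=a_0^d$ and $v=a_1\cdots a_d$. Permuting $x_1,\dots,x_d$ gives $H_1=\dots=H_d$, and their common value is $-H_0/d$. Thus $H_0$ determines $\psi$ and is divisible by $a_0$ and $a_1$. It is therefore $uv$ times a cubic in $u,v$.
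\end{proof}

\begin{proposition}\label{pro:five}
Let $W$ be the space of polynomials \eqref{eq:hwv} fixed by all permutations and by all diagonal matrices of $d$-th roots of unity. Then $\dim W=5$.
\end{proposition}

\begin{proof}
The diagonal symmetries say that each $H_i$ is a quintic in the $u_j=a_j^d$. The permutations say that the coefficient of $u_0^{\rho_0}\cdots u_d^{\rho_d}$ in $H_i$ depends only on $\rho_i$ and on the partition obtained by sorting $\rho$. The condition $a_i\mid H_i$ says that this coefficient vanishes when $\rho_i=0$.

Hence each partition of $5$ with at most $n$ parts gives one free coefficient for each of its distinct parts, and $\sum_iH_i=0$ imposes one linear condition on these coefficients. The partitions $(5)$ and $(1^5)$ contribute nothing. The other five are $(4,1)$, $(3,2)$, $(3,1,1)$, $(2,2,1)$ and $(2,1,1,1)$. Each has at most $4\leq n$ parts and contributes one dimension.
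\end{proof}

\subsection{Extending to the orbit closure}

Let $\ell_0,\dots,\ell_d$ be the rows of $M$, viewed as linear forms, so that $F_d\circ M=\sum_i\ell_i^d$. Let $R$ be the algebra of polynomials in $M$ generated by the coefficients of this form, and put $\delta=\det(M)^{2d}$.

\begin{lemma}\label{lem:powers}
For every $k\geq1$, the coefficients of $\delta^k\sum_i\ell_i^{dk}$ lie in $R$.
\end{lemma}

\begin{proof}
For every monomial $\mu$ of degree $d$ in the coefficients of a linear form, $\sum_i\mu(\ell_i)$ lies in $R$. So if an expression is homogeneous of degree $d$ in each of several linear forms, summing each of them independently over $\ell_0,\dots,\ell_d$ gives an expression with coefficients in $R$. We may assume that $M$ is invertible. Let $w_0,\dots,w_d$ be the columns of $M^{-1}$.

Choose distinct $d$-element subsets $J_0,\dots,J_d$ of $\{1,\dots,2d\}$, all containing $1$. This is possible because $\binom{2d-1}{d-1}\geq d+1$. For linear forms $z_0,z_0',\dots,z_d,z_d'$, consider
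\[
\prod_{j=1}^{2d}\det(r_{0j},\dots,r_{dj}),\qquad
r_{ij}=\begin{cases}z_i&\text{if }j\in J_i,\\ z_i'&\text{otherwise.}\end{cases}
\]
This product has degree $d$ in each form. Leave $z_0=y$ free, and sum all the other forms over $\ell_0,\dots,\ell_d$.

Two $d$-element subsets of $\{1,\dots,2d\}$ are disjoint only if they are complementary. So any two of our forms with different indices appear together in some determinant. In a nonzero term, summed forms with different indices must therefore take different values. There are $n$ indices and $n$ values, which forces $z_0'=\ell_{\pi(0)}$ and $z_i=z_i'=\ell_{\pi(i)}$ for $i\geq1$, for some permutation $\pi$. The $d$ determinants containing $y$ then equal $\sgn(\pi)\det(M)\,y(w_{\pi(0)})$, and the other $d$ equal $\sgn(\pi)\det(M)$. The whole sum is thus $d!\,\delta\sum_iy(w_i)^d$. Comparing coefficients in $y$, we get $\delta\sum_i\mu(w_i)\in R$ for every monomial $\mu$ of degree $d$.

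Now form the $n\times n$ matrix
\[
A(x)=\delta\sum_{i,j,t}\ell_j(w_i)\,\ell_j(x)^{d-1}\;\ell_t(w_i)^{d-2}\,\ell_t(x)\;\,w_i\ell_t ,
\]
where $w_i\ell_t$ is a column times a row. The summand has degree $d$ in each of $w_i$, $\ell_j$ and $\ell_t$, so the entries of $A(x)$ lie in $R[x_0,\dots,x_d]$. Since $d\geq3$, only the terms with $i=j=t$ survive. Hence
\[
A(x)=\delta\,M^{-1}\diag\big(\ell_0(x)^d,\dots,\ell_d(x)^d\big)\,M,
\]
and the trace of $A(x)^k$ is $\delta^k\sum_i\ell_i(x)^{dk}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstructions}]
By Propositions~\ref{pro:four} and~\ref{pro:five}, it remains to show that every $\psi\in W$ comes from a regular function on $\overline{\GL_nF_d}$. Put
\[
p_k=\sum_ia_i^{dk},\qquad q_k=\sum_ic_ia_i^{dk-1}.
\]
Up to nonzero constants, these are the coefficients of $x_0^{dk}$ and $x_0^{dk-1}x_1$ in $\sum_i\ell_i^{dk}$. By Lemma~\ref{lem:powers}, $\delta^kp_k$ and $\delta^kq_k$ lie in $R$.

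Let $\psi\in W$, and write $u_j=a_j^d$ as before. The quartic $H_0/u_0$ is symmetric in $u_1,\dots,u_d$, so it is a polynomial in $u_0$ and the power sums $u_1^k+\dots+u_d^k=p_k-u_0^k$. Thus $H_0=\sum_{k=1}^5u_0^k\,s_{5-k}$, where $s_j$ is a polynomial in the $p_k$ that is homogeneous of degree $j$ in the $u_i$. By symmetry $H_i=\sum_{k=1}^5u_i^k\,s_{5-k}$ for all $i$. Since $\det(M)^{10d}=\delta^5$, equation \eqref{eq:hwv} becomes
\[
\psi=\sum_{k=1}^5(\delta^kq_k)\,(\delta^{5-k}s_{5-k})\ \in\ R .
\]
So $\psi(M)=\Phi(F_d\circ M)$ for some polynomial $\Phi$. This $\Phi$ has weight $\la$ on the orbit of $F_d$, and hence on its closure. The multiplicity is therefore exactly $\dim W=5$.
\end{proof}

{\small
\begin{thebibliography}{DGIJL}

\bibitem[BCS97]{BCS97}
P.~B\"urgisser, M.~Clausen and M.~A.~Shokrollahi.
\emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem[BI17]{BI17}
P.~B\"urgisser and C.~Ikenmeyer.
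Fundamental invariants of orbit closures.
\emph{J.~Algebra} 477, 2017. arXiv:1511.02927.

\bibitem[DDS21]{DDS21}
P.~Dutta, P.~Dwivedi and N.~Saxena.
Demystifying the border of depth-3 algebraic circuits.
\emph{FOCS}, 2021.

\bibitem[DGIJL]{DGIJL}
P.~Dutta, F.~Gesmundo, C.~Ikenmeyer, G.~Jindal and V.~Lysikov.
Geometric complexity theory for product-plus-power.
arXiv:2211.07055.

\bibitem[DL25]{DL25}
P.~Dutta and V.~Lysikov.
Recent advances in debordering methods.
arXiv:2510.13049, 2025.

\bibitem[GW09]{GW09}
R.~Goodman and N.~R.~Wallach.
\emph{Symmetry, Representations, and Invariants}. Springer, 2009.

\bibitem[IK20]{IK20}
C.~Ikenmeyer and U.~Kandasamy.
Implementing geometric complexity theory: On the separation of orbit closures via symmetries.
\emph{STOC}, 2020. arXiv:1911.03990.

\bibitem[Kum20]{Kum20}
M.~Kumar.
On the power of border of depth-3 arithmetic circuits.
\emph{ACM Trans.\ Comput.\ Theory} 12(1), 2020.

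\bibitem[Mac95]{Mac95}
I.~G.~Macdonald.
\emph{Symmetric Functions and Hall Polynomials}, 2nd ed. Oxford University Press, 1995.

\bibitem[MS08]{MS08}
K.~D.~Mulmuley and M.~Sohoni.
Geometric complexity theory II: Towards explicit obstructions for embeddings among class varieties.
\emph{SIAM J.\ Comput.} 38(3), 2008.

\bibitem[Shp02]{Shp02}
A.~Shpilka.
Affine projections of symmetric polynomials.
\emph{J.~Comput.\ System Sci.} 65(4), 2002.

\end{thebibliography}
}

\end{document}
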